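\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exs}[Thm]{Examples}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FU}{\mathfrak{U}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
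\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Corners and strata of Shimura varieties: regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine, at every level, where the map from the Borel--Serre to the
Baily--Borel compactification of a Shimura variety is locally trivial, and we
prove that it is infinitely differentiable. The canonical stratification of its
target is shown to satisfy Whitney's conditions at all principal levels $n$ but
an explicit finite number (at all $n \ge 3$ if the derived group is simply
connected). These conditions can fail at arbitrarily small neat levels.
\end{abstract}

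\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14G35 (11F55, 32S15, 32S60).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be the Shimura variety of level $K$ attached to pure Shimura data
$(G,\FX)$. By a theorem of Zucker \cite{Z}, the identity of $M$ extends to a
continuous map
\[
p^K : M^{BS} \longrightarrow M^*
\]
from the \emph{Borel--Serre compactification} \cite{BS} to the
\emph{Baily--Borel compactification} \cite{BB}. Wildeshaus \cite{W} constructs
this map directly and describes its fibres. His final result
\cite[Thm.~7.24]{W} says that $p^K$ is a locally trivial stratified fibration
over each canonical stratum of $M^*$, provided that $K$ is \emph{neat} and that
the center of $G$ satisfies a hypothesis called $(+)$. \\

This leaves two questions. (A)~Which hypothesis on the level is really needed?
(B)~At neat level, the source of $p^K$ is a manifold with corners and its target
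is a projective variety. Is $p^K$ a stratified map in the differentiable sense
of \cite{GM}? In other words, is it smooth, and do the canonical strata of $M^*$
satisfy \emph{Whitney's conditions}? These are the properties required by the
isotopy lemmas and by stratified Morse theory. \\

We obtain the following answers, for arbitrary pure Shimura data.

\begin{enumerate}
\item[(1)] At every level, $p^K$ is a finite quotient of a product over a whole
neighbourhood of any point of $M^*$, and not only over its stratum
(Corollary~\ref{2C}).
\item[(2)] There is a necessary and sufficient condition for local triviality
(Theorem~\ref{3A}). If $G^{ad}$ is $\BQ$-simple, it says that $p^K$ is locally
trivial over a boundary stratum exactly away from the orbifold points of that
stratum. At these points it is not even a Serre fibration. This happens for
certain torsion-free arithmetic groups.
\item[(3)] The map $p^K$ is of class $C^\infty$. It is not real analytic at any
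point of the boundary (Theorem~\ref{4C}).
\item[(4)] Let $\epsilon$ be the exponent of the fundamental group of $G^{der}$.
Let $K$ be the principal congruence subgroup of level $n$, for any faithful
representation and any lattice. If
\[
n \nmid \lcm(2,\epsilon) \; ,
\]
then the canonical stratification of $M^*$ satisfies Verdier's condition~$(w)$,
hence Whitney's conditions, and $p^K$ is a stratified map in the differentiable
sense (Theorem~\ref{6A}, Corollary~\ref{6E}). It suffices for the level to be of
this kind at one prime. For $\epsilon \le 2$, and in particular for Siegel
varieties, the range is $n \ge 3$, which cannot be improved.
\item[(5)] In (4), neatness is not enough. Every open compact subgroup of
$\GSp_6(\BA_f)$ contains a neat one for which Whitney's conditions fail
(Theorem~\ref{7A}).
\end{enumerate}

We regard (4) and (5) as the main contributions, and we know of no earlier proof
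of (2)--(5). Let us say what is owed to others. The decomposition behind (1) is
a form of the Langlands decomposition, and agrees with the splitting of
\cite[Cor.~7.9]{W}. Over a single stratum, it was used in \cite{Z} and \cite{W},
and in \cite[Thm.~5.8]{G} for the reductive Borel--Serre compactification.
Dropping $(+)$ only amounts to forming the corners with respect to $G^{ad}$. As
for the target, Goresky and Pardon \cite{GP} work with control data on the
canonical stratification. Looijenga \cite{L} constructs holomorphic retractions
onto its strata and a stratified resolution, and remarks that such a resolution
implies Whitney's condition~$(a)$. Our use of theta functions and Poincar\'e
series to estimate the ideal of a stratum is modelled on Igusa's study of the
blow-up of the boundary \cite{I}, and on Tai's criterion for projectivity
\cite[Chap.~IV]{AMRT}. \\

The sections are organized as follows. Section~\ref{1} states the known facts on
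boundary components that we use. Section~\ref{2} foliates the symmetric domain
by copies of a boundary component $F$, and extends the resulting product
decomposition to both partial compactifications. Section~\ref{3} deduces~(2) by
a homotopy lifting argument. Section~\ref{4} proves~(3), by inserting the
geodesic action into the Fourier--Jacobi expansion of a holomorphic function. \\

Section~\ref{5} contains the arithmetic part of the proof of~(4). At a level
which is principal at a prime $\ell$, commutators are $\ell$-adically divisible.
Strong approximation turns this into two statements on the characters occurring
in Fourier--Jacobi expansions. First, their theta functions have no base points.
Second, the segment between two conjugate characters contains a third character.
In Section~\ref{6}, the second statement is used to exclude cancellation in
Poincar\'e series. This gives the exact order of magnitude of the distance to a
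stratum, and then Verdier's condition. Section~\ref{7} shows that base points do
occur at other neat levels, and that they make the multiplicity of $M^*$ jump. \\

\textbf{Conventions}: The neutral component of an algebraic or Lie group $H$ is
denoted by $H^0$. Parabolic subgroups and boundary components are rational,
unless stated otherwise. We write $[a,b] = aba^{-1}b^{-1}$. The letter $c$ stands
for positive constants, which may change from line to line. Neatness is preserved
by morphisms of algebraic groups \cite[\S 17]{B}; in particular, a neat element
of an algebraic group $H$ lies in $H^0$.

\section{Rational boundary components}
\label{1}

This section fixes the notation and states the results quoted from the
literature. Nothing in it is new. \\

Let $(G,\FX)$ be pure Shimura data \cite[Def.~2.1]{P}. Let $D$ be a connected
component of $\FX$, and $G_+$ its stabilizer in $G(\BR)$. We form the manifold
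with corners $D^{BS}$, the Satake space $D^*$ and the map $p : D^{BS} \to D^*$
with respect to $G^{ad}$. The adjoint data satisfy $(+)$, so the results of
\cite{W} apply. If $G$ itself satisfies $(+)$, these are the objects considered
there (see the discussion after \cite[Thm.~4.14]{W}). For an arithmetic subgroup
$\Gamma$ of $G(\BQ) \cap G_+$, we get
\[
p^\Gamma : \Gamma \backslash D^{BS} \longrightarrow \Gamma \backslash D^* \; .
\]
The target is a normal projective variety \cite{BB}. The map $p^K$ is a finite
disjoint union of such maps, for groups
$\Gamma = G(\BQ) \cap G_+ \cap gKg^{-1}$, $g \in G(\BA_f)$. \\

Fix a boundary component $F$ of $D$. We allow $F = D$. Let $Q \subset G$ be its
normalizer, $W$ the unipotent radical of $Q$, and $U$ the center of $W$, viewed
as a vector space. Let $P$ be the normal subgroup of $Q$ underlying the mixed
Shimura data of $F$ \cite[4.7]{P}; its derived group centralizes $U$. Conjugation
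defines an epimorphism
\[
\nu : Q \longrightarrow G_F := (P/W)^{ad} \; ,
\]
through which $Q_+ := Q(\BR) \cap G_+$ acts on $F$. Put $N := (\ker \nu)^0$, so
that $Q = NP$. Let $Z \subset Q_+$ be the subgroup acting trivially on $F$, and
put $\Gamma_Q := \Gamma \cap Q$ and $\Gamma_Z := \Gamma \cap Z$. The objects
attached to another boundary component $F'$ carry the index $F'$.

We call $S := \Gamma_Q \backslash F$ a \emph{stratum} of $\Gamma \backslash D^*$.
The strata of $\Gamma \backslash D^{BS}$ are the images of the faces $e(R)$, for
$R$ parabolic. These are the connected components of the canonical strata of
\cite{W}.

For the next two statements, see \cite[Chap.~III, \S\S 3--4]{AMRT},
\cite[Chap.~III]{S}, \cite[Chap.~3--4]{P} and \cite[Prop.~6.1]{W}.

\begin{Prop} \label{1A}
Let $\widetilde D := U(\BC) D$, formed in the compact dual of $D$. Write the
action of $U(\BC)$ additively.

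\noindent (a)~There are $Q_+$-equivariant maps $\rho : \widetilde D \to F$ and
$\im : \widetilde D \to U(\BR)$. The first is a $U(\BC)$-invariant holomorphic
submersion. The second is real analytic, and $\im(x+u+iu') = \im(x) + u'$ for
$u,u' \in U(\BR)$. We have $D = \im^{-1}(C)$, for an open self-adjoint
homogeneous cone $C$.

\noindent (b)~The fibres of $\rho$ in $D$ are the orbits of $N(\BR)^0$. If $G$ is
adjoint, then $Z/W(\BR)$ acts properly on $C$ and on the open dual cone.

\noindent (c)~Let $T$ be a rational linear form on $U$, positive on
$\overline C - \{0\}$. Let $\Lambda \subset W(\BQ)$ be an arithmetic subgroup with
$T(\Lambda \cap U) \subset \BZ$. Then
$\Lambda U(\BC) \backslash \widetilde D \to F$ is a holomorphic family of compact
complex tori with lattice $\Lambda / \Lambda \cap U$. The $\Lambda$-invariant
holomorphic functions satisfying $\theta(x+u) = e^{2\pi i T(u)} \theta(x)$ for
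$u \in U(\BC)$ are the sections of a line bundle on this family. It is ample on
each fibre, with Chern class $T \circ [\, \cdot \, , \cdot \,]$ up to sign.
\end{Prop}

Write $F \preceq F'$ if $F$ lies in the closure of $F'$.

\begin{Prop} \label{1B}
(a)~If $F \preceq F' \preceq F''$, then $Q \cap Q_{F'} \cap Q_{F''}$ is parabolic,
and $P \subset P_{F'}$, $N_{F'} \subset N$, $U_{F'} \subset U$. The map
$F' \mapsto \overline{C}_{F'}$ is an order-reversing bijection from the set of
$F' \succeq F$ to the set of rational faces of $\overline C$.

\noindent (b)~If $F \preceq F'$, then $F$ is a boundary component of $F'$. The
corresponding unipotent radical, its center and the cone are $\nu_{F'}(W)$,
$\nu_{F'}(U)$ and $\nu_{F'}(C)$. The corresponding projection and imaginary part
send $\rho_{F'}(x)$ to $\rho(x)$ and to $\nu_{F'}(\im x)$, for $x \in D$.

\noindent (c)~Let $T$ be a rational linear form on $U$, non-negative on $C$. Then
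$\overline C \cap \ker T = \overline{C}_{F_T}$ for a unique $F_T \succeq F$. The
form $T$ factors through $\nu_{F_T}(U)$, where it is positive on the non-zero
elements of the closure of $\nu_{F_T}(C)$.
\end{Prop}

Part~(c) is the Peirce decomposition. If one views $U$ as a Jordan algebra over
$\BQ$ and $T$ as an element of $\overline C$, then the support idempotent of $T$
is rational, and $\nu_{F_T}$ is the projection to its Peirce $1$-space. \\

Let $X$ be the lattice dual to $\Gamma \cap U$, and $X^+$ the set of its non-zero
elements which are non-negative on $C$. For $y \in C$, put
$m_0(y) := \min_{T \in X^+} T(y)$ (this is $+\infty$ if $F = D$). For $B \subset F$
open and $\mu > 0$, put
\[
\Omega(B,\mu) := \{ x \in D \; , \; \rho(x) \in B \, , \, m_0(\im x) > \mu \} \; ,
\qquad
\FU(B,\mu) := \bigcup_{F' \succeq F} \rho_{F'} \bigl( \Omega(B,\mu) \bigr) \; .
\]
The set $\{ m_0 > 1 \}$ is a convex \emph{core} \cite[Chap.~II, \S 5]{AMRT}.
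Reduction theory therefore takes the following form
(\cite[Chap.~II, \S 5, Chap.~III, \S 6]{AMRT}, \cite[6.1--6.2]{P},
\cite[Thm.~4.9]{BB}).

\begin{Prop} \label{1C}
(a)~There is $u_0 \in C$ such that $\{ m_0 \ge 1 \} \subset \Gamma_Z (u_0 + C)$.

\noindent (b)~Let $z \in F$, with stabilizer $\Gamma_z$ in $\Gamma$. The sets
$\FU(B,\mu)$, for $B \ni z$ and $\mu > 0$, form a fundamental system of
neighbourhoods of $z$ in $D^*$. If $B$ is small and $\mu$ large, then
$\FU(B,\mu)$ meets $\gamma \FU(B,\mu)$, $\gamma \in \Gamma$, only for
$\gamma \in \Gamma_z$.
\end{Prop}

Finally, recall that $e(R) = A_R \backslash D$ is the quotient by the geodesic
action, and that the corner $D(R) = \bar A_R \times^{A_R} D$ is the union of the
$e(R')$, $R' \supset R$. The action of $A_R$ commutes with that of $R(\BR)^0$. At
a point $x$, it is given by a lift of $A_R$ to $R(\BR)^0$, which depends
analytically on $x$ \cite[\S\S 3, 5]{BS}.

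\begin{Prop}[{\cite[2.6, 2.9, 2.11, 4.5, 4.13]{W}}] \label{1D}
(a)~For $x \in D$, let $L_x$ be the Levi subgroup of $Q_\BR$ whose image in
$G^{ad}_\BR$ is stable under the Cartan involution at $x$. Then
$L_{gx} = g L_x g^{-1}$ for $g \in Q_+$. If $u \in U(\BR)$ and $x + iu \in D$, then
$L_{x+iu} = L_x$.

\noindent (b)~For each parabolic $R$, there is a unique $F$ with
$P \subset R \subset Q$. We say that $R$ \emph{belongs to} $F$. Then
$R \subset Q_{F'}$ implies $F \preceq F'$, and the restriction of $p$ to $e(R)$ is
induced by $\rho : D \to F$.

\noindent (c)~Let $Q_{F_1},\ldots,Q_{F_k}$ be the maximal proper parabolics
containing $R$. In the coordinates $\bar A_R \cong [0,\infty)^k$ defining the
analytic structure of the corner, the $j$-th factor of $A_R$ acts by
\[
t_j \cdot x = x + i \, (t_j^{-r_j} - 1) \im_{F_j}(x) \; ,
\]
for a constant $r_j > 0$.
\end{Prop}

\section{The product structure along a stratum}
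\label{2}

In this section, we show that $p$ is a product over the open subset
\[
\St(F) := \bigcup_{F' \succeq F} F'
\]
of $D^*$ (Theorem~\ref{2B}). The local form of $p^\Gamma$ follows
(Corollary~\ref{2C}). There is no hypothesis on $\Gamma$. \\

For $x \in D$, let $J_x$ be the connected normal semi-simple Lie subgroup of
$L_x(\BR)$ that $\nu$ maps isogenously to the product of the non-compact simple
factors of $G_F(\BR)^0$. It lies in $P^{der}(\BR)$. We call $J_x x$ the
\emph{leaf} through $x$.

\begin{Prop} \label{2A}
(a)~The leaves form a partition of $D$. The set $E$ of leaves is a homogeneous
space under $Q_+$, and the projection to $E$ and $\rho$ define a $Q_+$-equivariant
real analytic isomorphism $D \cong E \times F$.

\noindent (b)~For $F' \succeq F$, the map $\im_{F'}$ is constant on the leaves.
If $u \in U(\BC)$ and $x, x+u \in D$, then translation by $u$ maps the leaf through
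$x$ to the leaf through $x+u$.

\noindent (c)~If $R$ belongs to $F$, then $A_R$ acts on $E \times F$ through the
first factor.
\end{Prop}

\begin{proof}
(a): we have $J_{gx} = g J_x g^{-1}$ for $g \in Q_+$. Hence the leaves form a
partition, which $Q_+$ permutes transitively. The stabilizer of the leaf through
$x$ is the closed subgroup $J_x \Stab_{Q_+}(x)$. As $J_x$ is stable under the
Cartan involution at $x$, the stabilizer of $x$ in $J_x$ is maximal compact. It
is contained in the stabilizer of $\rho(x)$ in $J_x$, which is compact, so the
two are equal. Thus $\rho$ maps each leaf bijectively to $F$. The map
$D \to E \times F$ is then an equivariant bijection between homogeneous spaces,
hence an analytic isomorphism.

\noindent (b): the group $J_x \subset P_{F'}(\BR)$ centralizes
$U \supset U_{F'}$, and $J_{x+u} = J_x$ by Proposition~\ref{1D}~(a).

\noindent (c): let $a \in A_R$. By Proposition~\ref{1D}~(b) and (c), we have
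$a \cdot x \in x + iU(\BR)$. Hence $\rho(a \cdot x) = \rho(x)$ and
$J_{a \cdot x} = J_x$. Since $a$ commutes with $J_x \subset R(\BR)^0$, it maps
leaves to leaves.
\end{proof}

\begin{Thm} \label{2B}
The isomorphism $D \cong E \times F$ extends to an isomorphism of analytic
manifolds with corners and to a homeomorphism,
\[
p^{-1} \bigl( \St(F) \bigr) \cong E^{BS} \times F \; , \qquad
\St(F) \cong E^* \times F \; .
\]
They identify $p$ with $p_E \times \mathrm{id}_F$, for a continuous map
$p_E : E^{BS} \to E^*$. All faces and boundary components in these sets are
products with $F$, and $\Gamma_Q$ acts diagonally.
\end{Thm}

\begin{proof}
We claim that $p^{-1}(\St(F))$ is the union of the corners $D(R)$, for $R$
belonging to $F$. It contains these corners by Proposition~\ref{1D}~(b).
Conversely, let $R'$ belong to $F' \succeq F$. Modulo its radical, $Q_{F'}$ is the
almost direct product of the images of $N_{F'}$ and $P_{F'}$. The parabolic
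$Q \cap Q_{F'}$ contains the first factor, and $R'$ contains the second. Therefore,
$R := Q \cap R'$ is parabolic. It contains $P$, so it belongs to $F$, and
$e(R') \subset D(R)$. This proves the claim.

By Proposition~\ref{2A}~(c), we have $D(R) = (\bar A_R \times^{A_R} E) \times F$,
compatibly with inclusions of corners. The first factors glue to give $E^{BS}$.

For $F' \succeq F$, the group $N_{F'}(\BR)^0$ lies in $Z$. It thus acts on
$E \times F$ through the first factor, and Proposition~\ref{1A}~(b) gives
\[
F' = N_{F'}(\BR)^0 \backslash D = \bigl( N_{F'}(\BR)^0 \backslash E \bigr) \times F \; .
\]
Let $E^*$ be the disjoint union of these first factors. Each $\rho_{F'}$ is then a
product with $\mathrm{id}_F$, and hence so is $p$.

It remains to compare the topologies at a point $(\xi,b)$ of $F'$. A fundamental
system of neighbourhoods consists of the sets $\FU_{F'}(Y \times B,\mu)$, with
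$Y \ni \xi$ and $B \ni b$ open. Since $\im_{F'}$ is constant on the leaves, such a
set is the product of $B$ with a subset of $E^*$ depending only on $Y$ and $\mu$.
The topology of $\St(F)$ is therefore a product topology. Equivariance results
from Proposition~\ref{2A}~(a).
\end{proof}

Let $o \in E^*$ be the point with $F = \{o\} \times F$, and put
$\Phi := \Gamma_Z \backslash p_E^{-1}(o)$. For $z \in F$, the group
$\Delta_z := \Gamma_z / \Gamma_Z$ is finite, and acts faithfully on $F$.

\begin{Cor} \label{2C}
(a)~Over $S$, the map $p^\Gamma$ is the projection
$\Gamma_Q \backslash (\Phi \times F) \to \Gamma_Q \backslash F$. Its fibre over the
image $s$ of $z$ is $\Delta_z \backslash \Phi$.

\noindent (b)~There are a ball $B \subset F$ centered at $z$, and a
$\Delta_z$-equivariant map $p_\perp : \CN^{BS} \to \CN$ of stratified spaces, with
fibre $\Phi$ over a point $o \in \CN$, such that $p^\Gamma$ is isomorphic to
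\[
p_\perp \times \mathrm{id}_B : \Delta_z \backslash (\CN^{BS} \times B)
\longrightarrow \Delta_z \backslash (\CN \times B)
\]
over a neighbourhood of $s$ in $\Gamma \backslash D^*$, compatibly with the strata.
\end{Cor}

\begin{proof}
Part~(a) follows by dividing first by $\Gamma_Z$, then by $\Gamma_Q/\Gamma_Z$.
For~(b), take a small ball $B$ for the invariant metric, and $\mu$ large. The
interior of $\FU(B,\mu)$ is $O \times B$, for a $\Gamma_Q$-stable neighbourhood $O$
of $o$. Put $\CN := \Gamma_Z \backslash O$ and
$\CN^{BS} := \Gamma_Z \backslash p_E^{-1}(O)$, and apply Proposition~\ref{1C}~(b).
\end{proof}

If $\Gamma$ is neat, then all $\Delta_z$ are trivial. In that case, the restriction
of~(b) to $S$ is \cite[Thm.~7.24~(a)]{W}.

\section{Triviality of $p$ at arbitrary level}
\label{3}

We now answer question~(A). Let $G_Q$ be the largest normal subgroup of $G$
contained in $Q$. It is the pre-image of the product of those simple factors of
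$G^{ad}$ in which $Q$ is not proper. The result of this section is the following.

\begin{Thm} \label{3A}
Let $\Gamma$ be any arithmetic group, $z \in F$, and $s \in S$ its image. The
following are equivalent.
\begin{enumerate}
\item[(i)] Over a neighbourhood of $s$ in $\Gamma \backslash D^*$, the map
$p^\Gamma$ is isomorphic, compatibly with the strata, to the product of $p_\perp$
and the identity of a neighbourhood of $s$ in $S$.
\item[(ii)] Over a neighbourhood of $s$ in $S$, it is a trivial stratified fibration.
\item[(iii)] Over a neighbourhood of $s$ in $S$, it is a Serre fibration.
\item[(iv)] $\Gamma_z = \Gamma_Z \cdot (\Gamma_z \cap G_Q)$.
\end{enumerate}
If $G^{ad}$ is $\BQ$-simple and $F \ne D$, then (iv) means that $\Delta_z$ is trivial.
\end{Thm}

\begin{Lem} \label{3B}
The kernels of the actions of $Q_+$ on $E$ and on $A_Q \backslash E$ are both equal
to $Q_+ \cap G_Q$.
\end{Lem}

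\begin{proof}
Write $G^{ad} = G_1 \times G_2$, where $G_2$ is the image of $G_Q$, and accordingly
$D = D_1 \times D_2$. Every leaf is a product with $D_2$. Hence $Q_+ \cap G_Q$ acts
trivially on $E$.

Let $g \in Q_+$ act trivially on $A_Q \backslash E$. The group $L_x$ depends only on
the image of $x$ in $A_Q \backslash E$, and is its own normalizer in $Q_\BR$. So $g$
lies in $w L_x w^{-1}$ for all $w \in W(\BR)$. It follows that
$[w^{-1},g] \in W \cap L_x$ is trivial. Thus $g$ acts trivially on $\Lie W$. It then
acts trivially on the nilradical opposite with respect to $L_x$, which is the dual
representation. These two algebras generate an ideal, namely $\Lie G_1$. As $G_1$ is
adjoint, we get $g \in G_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{3A}]
Under~(iv), the group $\Delta_z$ acts trivially on $\CN$ and on $\CN^{BS}$, by
Lemma~\ref{3B}. Corollary~\ref{2C}~(b) then gives~(i). Clearly
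(i)$\Rightarrow$(ii)$\Rightarrow$(iii).

Assume~(iii). A general geodesic from $z$ gives a path $\beta : [0,1] \to B$ with
$\beta(0) = z$, such that $\beta(t)$ has trivial stabilizer in $\Delta_z$ for $t > 0$.
The fibre of $p^\Gamma$ over the image of such a $\beta(t)$ is $\Phi$; in particular,
$\Phi$ is compact Hausdorff. Let $\xi \in \Phi$ and $\delta \in \Delta_z$. The paths
$[\xi,\beta(t)]$ and $[\delta \xi,\beta(t)]$ in $\Delta_z \backslash (\Phi \times B)$
have the same origin, and the same image in $S$. By the homotopy lifting property,
they are joined by a continuous family $h(r,t)$, $0 \le r \le 1$, of paths with this
origin and this image. For $t > 0$, write $h(r,t) = [\eta_t(r),\beta(t)]$. Then
$\eta_t$ is a path in $\Phi$ from $\xi$ to $\delta \xi$. As $t \to 0$, its image in
$\Delta_z \backslash \Phi$ tends uniformly to the class of $\xi$. For small $t$, the
path $\eta_t$ thus lies in a union of pairwise disjoint open neighbourhoods of the
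points of $\Delta_z \xi$. This forces $\delta \xi = \xi$.

So $\Delta_z$ acts trivially on $\Phi$. Let $\gamma \in \Gamma_z$. The connected
analytic manifold $A_Q \backslash E \subset p_E^{-1}(o)$ is covered by the fixed loci
of the countably many elements of $\Gamma_Z \gamma$. By Baire's theorem, one of these
elements acts trivially. By Lemma~\ref{3B}, it lies in $G_Q$. This is~(iv).

For the last claim, note that $G_Q$ is then the center of $G$.
\end{proof}

\begin{Cor} \label{3C}
For any $\Gamma$, the map $p^\Gamma$ is a locally trivial stratified fibration over
each of the subsets of $S$ on which the order of $\Delta_z$ is constant.
\end{Cor}

\begin{proof}
Near $s$, this subset is the fixed locus $B^{\Delta_z}$. By Corollary~\ref{2C}, its
pre-image is $(\Delta_z \backslash \Phi) \times B^{\Delta_z}$.
\end{proof}

\begin{Exs} \label{3D}
Let $G = \GSp_4$, and denote by $\Gamma(n)$ the principal congruence subgroup of
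$\Sp_4(\BZ)$. Let $\FH_g$ be the Siegel upper half space of degree $g$.

\noindent (a)~Let $\gamma = (k,u) \in \SL_2(\BZ) \times \SL_2(\BZ) \subset \Sp_4(\BZ)$,
with $k$ of order $3$ and
$u = \left( \begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix} \right)$. Let $\Gamma$
be generated by $\gamma$ and $\Gamma(9)$. The quotient $\Gamma/\Gamma(9)$ is cyclic of
order $9$. An element of $\Gamma$ of prime order would lie in
$\langle \gamma^3 \rangle \Gamma(9) \subset \Gamma(3)$, which is torsion-free. So
$\Gamma$ is torsion-free. But $\gamma$ acts as $k$ on the boundary component
$\FH_1 \times \{ i\infty \}$. Hence $p^\Gamma$ is not a Serre fibration over the
corresponding curve.

\noindent (b)~The group $\Gamma(2)$ does not act freely on $\FH_2$. But $\Gamma_Q$
acts on a one-dimensional boundary component through the principal congruence subgroup
of level $2$ of $\mathrm{PSL}_2(\BZ)$, which has no fixed points. Hence
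$p^{\Gamma(2)}$ is locally trivial over all strata.
\end{Exs}

\section{Differentiability of the map $p$}
\label{4}

This section first restricts the characters that can occur in the Fourier--Jacobi
expansion of a holomorphic function (Lemma~\ref{4B}). It then uses this expansion to
prove that $p$ is smooth (Theorem~\ref{4C}). From now on, $F \ne D$. The group
$\Gamma$ is still arbitrary.

\begin{Def} \label{4A}
Let $T \ne 0$ be a rational linear form on $U$, non-negative on $C$. Put
\[
H_T := U \cdot N_{F_T} \; , \qquad
\chi_T := T \circ \nu_{F_T} : H_T \longrightarrow \BG_a \; .
\]
We call $T$ \emph{integral} if $\chi_T(\Gamma \cap H_T) \subset \BZ$. The set of
integral forms is denoted by $\CT$.
\end{Def}

By Proposition~\ref{1B}, the group $H_T$ is a connected subgroup of $N$, normal in
$Q \cap Q_{F_T}$. The morphism $\chi_T$ is the unique one which equals $T$ on $U$ and
is trivial on $N_{F_T}$. The set $\CT$ is contained in $X^+$ and is stable under
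$\Gamma_Q$. Every element of $X^+$ has a multiple in $\CT$, since
$\chi_T(\Gamma \cap H_T)$ is an arithmetic subgroup of $\BQ$. \\

Let $f$ be a holomorphic function near $s \in S$ in $\Gamma \backslash D^*$. We view it
as a bounded continuous $\Gamma_Z$-invariant function on some $\FU(B,\mu)$. On
$\Omega := \Omega(B,\mu)$, we have $f = \sum_{T \in X} f_T$, where
\[
f_T(x) := \int_{U(\BR) / \Gamma \cap U} f(x+v) \, e^{-2\pi i T(v)} \, dv
\]
and the measure has mass one. The orbits of $U(\BC)$ meet $\Omega$ in convex tubes.
Therefore, $f_T(x+u) = e^{2\pi i T(u)} f_T(x)$ for $u \in U(\BC)$, whenever $x$ and
$x+u$ lie in $\Omega$.

\begin{Lem} \label{4B}
We have $f_0 = f \circ \rho$, and $f_T = 0$ for $T \notin \CT \cup \{0\}$.
\end{Lem}

\begin{proof}
As $f_T$ is bounded and $\Omega + i \overline C \subset \Omega$, it vanishes unless
$T \ge 0$ on $C$. Assume this, and let $F' := F_T$ and $u \in C_{F'}$. Then
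$f_T(x + itu) = f_T(x)$ for $t \ge 0$. By Proposition~\ref{1C}~(b), the point
$x + v + itu$ tends to $\rho_{F'}(x+v)$ as $t \to \infty$. Hence
\[
f_T(x) = \int f \bigl( \rho_{F'}(x+v) \bigr) \, e^{-2\pi i T(v)} \, dv \; .
\]
For $T = 0$, we have $F' = F$, which gives the first claim. Let $T \ne 0$ and
$h \in \Gamma \cap H_T$. Then $h$ acts on $F'$ like an element $u_h$ of $U(\BR)$ with
$T(u_h) = \chi_T(h)$. As $f$ is invariant under $h$, the formula gives
$f_T = e^{2\pi i \chi_T(h)} f_T$.
\end{proof}

\begin{Thm} \label{4C}
Let $f$ be a holomorphic function on an open subset of $\Gamma \backslash D^*$. Its
pull-back to $D^{BS}$ is of class $C^\infty$. If $f$ vanishes on a boundary stratum
$S$, then the pull-back vanishes to infinite order at all points above $S$.

In particular, for any projective embedding of $\Gamma \backslash D^*$, the resulting
map from $D^{BS}$ to projective space is smooth, and is not real analytic at any point
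of the boundary.
\end{Thm}

\begin{proof}
Let $R$ belong to $F$, and let $\xi \in e(R)$ lie above a point $s$ near which $f$ is
defined. By continuity of $p$, we can represent $\xi$ by a point $x_0 \in \Omega$. Let
$x$ vary in a small compact ball around $x_0$, and $t$ in $(0,1]^k \subset A_R$. If $x$
is restricted to a slice for the action of $A_R$, then $(t,x) \mapsto t \cdot x$
extends to a chart of $D^{BS}$ at $\xi$. It thus suffices to show that every partial
derivative of $f(t \cdot x)$ is bounded, and tends to zero with $t$ if $f_0 = 0$.

Write $t \cdot x = x + i \, u(t,x)$. The vector $\im(t \cdot x)$ is the image of
$\im(x)$ under the lift of $t$ at $x$. Hence $u(t,x)$ is a finite sum of monomials in
the $t_j$, with real exponents and with coefficients analytic in $x$. The factors of
$A_R$ commute, so Proposition~\ref{1D}~(c) shows that
\[
u(t,x) \in (t_j^{-r_j} - 1) \im_{F_j}(x) + \overline C \qquad (j = 1,\ldots,k) \; .
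\]
In particular, $t \cdot x \in \Omega$, and
\[
f(t \cdot x) = f_0(x) + \sum_{T \in \CT} f_T(x) \, e^{-2\pi T(u(t,x))} \; .
\]
For $T \in \CT$, let $\sigma(T)$ be the set of $j$ such that $T$ is non-zero on
$U_{F_j}$. It is not empty, since $U$ is the sum of the $U_{F_j}$ with
$Q \subset Q_{F_j}$. If $j \notin \sigma(T)$, then $T(u(t,x))$ does not depend on $t_j$.
If $j \in \sigma(T)$, then $T$ restricts to an element of $X^+_{F_j}$, so
$T(\im_{F_j} x)$ has a positive lower bound independent of $T$ and $x$. Put
$\tau := \min_{j \in \sigma(T)} t_j$ and $r := \min_j r_j$. A partial derivative of order
$d$ of $e^{-2\pi T(u(t,x))}$ is then bounded by
\[
c_1 (1 + \|T\|)^d \, \tau^{-c_2} \exp(-c_3 \tau^{-r}) \; ,
\]
with positive constants independent of $T$, $t$ and $x$. This is
$O((1+\|T\|)^d)$ uniformly, and tends to zero with $t$. On the other hand, the $f_T$ are
the Fourier coefficients of a smooth function. On the compact ball, they and all their
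derivatives decrease faster than any power of $\|T\|$. Both claims follow by dominated
convergence.

For the last assertion, take a non-zero germ $f$ vanishing on $S$. Its pull-back is flat
at $\xi$, and does not vanish identically near $\xi$.
\end{proof}

\section{Integral forms at principal level}
\label{5}

Here we prove the two arithmetic facts needed for Whitney's conditions:
Proposition~\ref{5C} on theta functions, and Corollary~\ref{5E} on the orbits of
$\Gamma_Z$ in $\CT$. Both come from Lemma~\ref{5B}. Recall that $\epsilon$ is the
exponent of the kernel of the simply connected covering $G^{sc} \to G^{der}$.

\begin{Def} \label{5A}
Let $\ell$ be a prime. An open compact subgroup $K$ of $G(\BA_f)$ is \emph{principal at
$\ell$} if $K = K_\ell \times K^\ell$, where $K^\ell \subset G(\BA_f^\ell)$ is arbitrary,
and
\[
K_\ell = G(\BQ_\ell) \cap \bigl( 1 + q M_d(\BZ_\ell) \bigr) \; ,
\]
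for some closed embedding $G_{\BQ_\ell} \subset \GL_{d,\BQ_\ell}$ and some power $q$ of
$\ell$ not dividing $\lcm(2,\epsilon)$.
\end{Def}

This property is invariant under conjugation. It implies that $K$ is neat, because
$q \ge 3$. A principal congruence subgroup of level $n \nmid \lcm(2,\epsilon)$ is
principal at some prime dividing $n$. In this section and the next, we assume that
\[
\Gamma = G(\BQ) \cap G_+ \cap K \; , \quad \text{with $K$ principal at $\ell$.}
\]

For a connected linear algebraic group $H$, let $H^\flat$ be the intersection of the
kernels of all characters $H_\BC \to \BG_{m,\BC}$. We shall use the following remark.
\begin{enumerate}
\item[$(\ast)$] If $H$, $H_1$, $H_2$ are connected subgroups of $G$, and
$[H_1,H_2] \subset H$, then $[H_1,H_2] \subset H^\flat$.
\end{enumerate}
Indeed, a morphism of varieties from a connected group to $\BG_m$ that preserves the
neutral element is a character \cite{Ro}. For a character $\psi$ of $H$, apply this to
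$(a,b) \mapsto \psi([a,b])$ on $H_1 \times H_2$, which is trivial on both factors.

\begin{Lem} \label{5B}
Let $T \in \CT$ and $\gamma_1, \gamma_2 \in \Gamma$. If $\delta := [\gamma_1,\gamma_2]$
lies in $H_T^\flat$, then $\chi_T(\delta) \in \ell \BZ$.
\end{Lem}

\begin{proof}
The quotient $H_T / N_{F_T}$ is unipotent, and $N_{F_T}$ is normal in $Q_{F_T}$. Hence
$H_T^\flat$ is the semi-direct product of a unipotent group and of a connected
semi-simple group, which is normal in a Levi subgroup of $Q_{F_T}$. Let
$H \subset H_T^\flat$ be generated by the unipotent radical and by those $\BQ$-simple
factors whose group of real points is not compact. The image of $\delta$ in
$H_T^\flat / H$ lies in an arithmetic subgroup of a compact group, and it is neat. So
it is trivial, and $\delta \in H(\BQ)$.

Let $\widehat H \to H$ be the simply connected covering. The derived group of a Levi
subgroup of a parabolic of $G^{sc}$ is simply connected, and so are its connected normal
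subgroups. Hence the kernel of $\widehat H \to H$ is killed by $\epsilon$. So is the
cokernel of $\widehat H(\BQ_\ell) \to H(\BQ_\ell)$, which embeds into the first Galois
cohomology group of that kernel.

We have $\delta \in 1 + q^2 M_d(\BZ_\ell)$. Since $q \ge 3$, the $\ell$-adic logarithm and
exponential give an element
\[
\delta_1 := \exp(q^{-1} \log \delta) \in H(\BQ_\ell) \cap K_\ell \; , \qquad
\delta_1^q = \delta \; .
\]
Lift $\delta_1^\epsilon$ to $\widehat H(\BQ_\ell)$, and view the lift as a finite adele
with trivial components outside $\ell$. Its image in $G(\BA_f)$ lies in $K$. By strong
approximation \cite[Thm.~7.12]{PR}, the group $\widehat H(\BQ)$ is dense in
$\widehat H(\BA_f)$. Moreover, $\widehat H(\BR)$ is connected, so it maps to $G_+$.
Therefore, $\delta_1^\epsilon$ is an $\ell$-adic limit of elements of $\Gamma \cap H$. As
$T$ is integral, we get $\epsilon \, \chi_T(\delta_1) \in \BZ_\ell$. The integer
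$\chi_T(\delta) = q \, \chi_T(\delta_1)$ thus lies in $(q/\epsilon) \BZ_\ell$, which is
contained in $\ell \BZ_\ell$ because $q \nmid \epsilon$.
\end{proof}

Denote by $\Gamma^T$ the stabilizer of $T$ in $\Gamma_Z$.

\begin{Prop} \label{5C}
Let $T \in \CT$ and $z \in F$. There are a neighbourhood $B$ of $z$, and finitely many
$\Gamma^T$-invariant holomorphic functions $\theta_i$ on $D \cap \rho^{-1}(B)$, such that
\[
c^{-1} e^{-2\pi T(\im x)} \le \max_i |\theta_i(x)| \le c \, e^{-2\pi T(\im x)}
\]
for all $x \in D \cap \rho^{-1}(B)$.
\end{Prop}

\begin{proof}
Put $F' := F_T$, $\nu' := \nu_{F'}$, and $\Lambda := \nu'(\Gamma^T)$; note that $\Gamma^T$
normalizes $F'$. We apply Proposition~\ref{1A} to the boundary component $F$ of $F'$. The
group $\Lambda$ is contained in a neat arithmetic subgroup of $G_{F'}$. It acts trivially
on $F$, and fixes the point $T$ of the open dual cone of $\nu'(C)$. By
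Proposition~\ref{1A}~(b), its image modulo $\nu'(W)$ is finite, hence trivial. Since
$\Lambda$ contains $\nu'(\Gamma \cap W)$, it is an arithmetic subgroup of $\nu'(W)$. By
neatness,
\[
\Gamma^T \subset W N_{F'} \qquad \text{and} \qquad
\Lambda \cap \nu'(U) \subset \nu'(\Gamma \cap H_T) \; .
\]
By the second inclusion, $T$ takes integer values on $\Lambda \cap \nu'(U)$. So
Proposition~\ref{1A}~(c) yields a relatively ample line bundle $\CL$ on a family of
complex tori over $F$.

The commutators of $W N_{F'}$ lie in $H_T$, hence in $H_T^\flat$ by $(\ast)$. By
Lemma~\ref{5B}, the Chern class of $\CL$ on the fibre over $z$ is divisible by $\ell$. On
this fibre, $\CL$ is thus the $\ell$-th power of an ample bundle. It is therefore
generated by its sections \cite[Prop.~4.1.5]{BL}. Its higher cohomology vanishes, so these
sections extend to the nearby fibres. Choose extensions $\theta_i$ of a basis. The function
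$\max_i |\theta_i| \, e^{2\pi T \circ \im}$ is continuous on the family of tori, and
positive on the compact fibre over $z$. Shrink $B$ and pull back by $\rho_{F'}$, using
Proposition~\ref{1B}~(b).
\end{proof}

\begin{Prop} \label{5D}
Let $T \in \CT$, $\gamma \in \Gamma_Z$, and $T_1 := T \circ \mathrm{Ad}(\gamma)$. Then
\[
T_2 := T + \frac{1}{\ell} (T_1 - T)
\]
belongs to $\CT$.
\end{Prop}

\begin{proof}
We have $\overline C \cap \ker T_2 = \overline C \cap \ker T \cap \ker T_1$. So both $F_T$
and $F_{T_1} = \gamma^{-1} F_T$ are $\preceq F_{T_2}$, and
$H_{T_2} \subset H_T \cap \gamma^{-1} H_T \gamma$. By the characterization of the morphisms
$\chi$ given after Definition~\ref{4A}, we get
\[
\chi_{T_2}(h) = \chi_T(h) + \frac{1}{\ell} \bigl( \chi_T(\gamma h \gamma^{-1}) - \chi_T(h) \bigr)
= \chi_T(h) + \frac{1}{\ell} \chi_T \bigl( [\gamma,h] \bigr)
\]
for $h \in \Gamma \cap H_{T_2}$. By Lemma~\ref{5B}, it remains to show that
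$[\gamma,h] \in H_T^\flat$.

Put $R := Q \cap Q_{F_{T_2}}$. By Proposition~\ref{1B}~(a), each of $Q_{F_T}$ and
$\gamma^{-1} Q_{F_T} \gamma$ contains, over $\BC$, a Borel subgroup of $R$. These Borel
subgroups are conjugate in $R$, and conjugate parabolics with a common Borel subgroup are
equal. Hence $g^{-1} Q_{F_T} g = \gamma^{-1} Q_{F_T} \gamma$ for some $g \in R(\BC)$. Then
$g' := \gamma g^{-1}$ lies in $Q \cap Q_{F_T}$, and
\[
[\gamma,h] = [g', g h g^{-1}] \cdot [g,h] \; .
\]
The group $R$ normalizes $H_{T_2} \subset H_T$, and $Q \cap Q_{F_T}$ normalizes $H_T$. Both
factors thus lie in $H_T^\flat$, by $(\ast)$ applied to the pairs $(Q \cap Q_{F_T},H_T)$ and
$(R,H_{T_2})$.
\end{proof}

\begin{Cor} \label{5E}
Let $\Pi$ be a finite non-empty subset of $\CT$, containing all elements of $\CT$ that lie
in its convex hull. Then some orbit of $\Gamma_Z$ meets $\Pi$ in exactly one point.
\end{Cor}

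\begin{proof}
Among the $F_T$, $T \in \Pi$, choose one of maximal dimension, and call it $F'$. On the open
dual cone of $\nu_{F'}(C)$, consider the strictly convex function
\[
\varphi(T) := \int_{\nu_{F'}(C)} e^{-T(y)} \, dy \; .
\]
Among the $T \in \Pi$ with $F_T = F'$, choose one for which $\varphi(T)$ is minimal. Suppose
that $T_1 = T \circ \mathrm{Ad}(\gamma)$ lies in $\Pi$ and differs from $T$. By
Proposition~\ref{5D}, the form $T_2$ lies in $\Pi$. The components $F_T$ and $F_{T_1}$ have
the same dimension and are $\preceq F_{T_2}$. By maximality, all three equal $F'$. So $\gamma$
normalizes $F'$. It preserves the cone $\nu_{F'}(C)$ and a lattice in $\nu_{F'}(U)$, whence
$\varphi(T_1) = \varphi(T)$. Strict convexity gives $\varphi(T_2) < \varphi(T)$, a
contradiction.
\end{proof}

\section{Regularity of the canonical stratification}
\label{6}

This section proves our main result, Theorem~\ref{6A}. We compare two quantities to the same
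exponential: the derivative along the leaves of the equations of a stratum
(Proposition~\ref{6C}), and the size of these equations (Proposition~\ref{6D}). \\

Recall that a pair $(S',S)$ of strata, with $S$ in the closure of $S'$, satisfies
\emph{Verdier's condition $(w)$} at $s \in S$ if, in a local embedding into affine space,
\[
\dist(v, T_x S') \le c \, \|v\| \, \|x - x_0\|
\]
for all $x \in S'$ and $x_0 \in S$ near $s$, and all $v \in T_{x_0} S$. For analytic strata, it
implies Whitney's conditions $(a)$ and $(b)$ \cite{V}.

Fix $z \in F$, with image $s$. As $\Gamma$ is neat, Corollary~\ref{2C} identifies a
neighbourhood of $s$ with $\CN \times B$. We use holomorphic coordinates on $B$, and shrink $B$
so that it is convex. Let $\CI$ be the ideal of $S$ in the analytic local ring at $s$.

\begin{Thm} \label{6A}
Assume that $K$ is principal at some prime.

\noindent (a)~Let $\mathbf f = (f^1,\ldots,f^r)$ be generators of $\CI$. Then
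\[
\| \mathbf f(\xi,b) - \mathbf f(\xi,b') \| \le c \, \|b - b'\| \, \| \mathbf f(\xi,b) \|
\]
for all $\xi \in \CN$ near $o$, and all $b,b' \in B$ near $z$.

\noindent (b)~The canonical stratification of $M^*$ satisfies Verdier's condition $(w)$. In
particular, it is a Whitney stratification.
\end{Thm}

The proof will be given after Proposition~\ref{6D}. For $y \in C$, put
\[
m(y) := \min_{T \in \CT} T(y) \; .
\]

\begin{Lem} \label{6B}
(a)~We have $m_0 \le m \le c \, m_0$. In particular, there is $u_1 \in C$ with
$\{ m \ge 1 \} \subset \Gamma_Z (u_1 + C)$.

\noindent (b)~For $\lambda \in \{1,2\}$ and all $y \in C$ with $m(y) \ge 1$,
\[
\sum_{T \in \CT \, , \; T(y) \ge \lambda m(y)} e^{-2\pi T(y)} \le c \, e^{-2\pi \lambda m(y)} \; .
\]
\end{Lem}

\begin{proof}
(a): both functions are homogeneous and $\Gamma_Z$-invariant. So we may assume $m_0(y) = 1$ and
$y \in u_0 + C$. The minimum $m_0(y)$ is then attained in the finite set of $T \in X^+$ with
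$T(u_0) \le 1$. Each of these has a multiple in $\CT$.

\noindent (b): put $\hat y := y / m(y)$. By~(a), we have
$\sum_{T \in \CT} e^{-T(\hat y)} \le \sum_{T \in \CT} e^{-T(u_1)} < \infty$. If
$T(\hat y) \ge \lambda$, then $2\pi T(y) \ge (2\pi m(y) - 1) \lambda + T(\hat y)$.
\end{proof}

We say that $x \in D$ is \emph{near $z$} if $\rho(x)$ is near $z$ and $m(\im x)$ is large. By
Lemma~\ref{6B}~(a) and Proposition~\ref{1C}~(b), this agrees with the topology of $D^*$.

Let $v$ be a constant real vector field on $B$, and $\tilde v$ its lift along the leaves. By
Proposition~\ref{2A}, the field $\tilde v$ is invariant under $Z$, and under the translations
by $U(\BC)$.

\begin{Prop} \label{6C}
Let $f \in \CI$. Then $|(\tilde v f)(x)| \le c \, e^{-2\pi m(\im x)}$ for $x \in D$ near $z$.
\end{Prop}

\begin{proof}
Let $f$ be bounded on $\Omega(B,\mu)$, and let $B' \subset B$ be a compact neighbourhood of $z$.
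We first show that $\tilde v f$ is bounded on the set of $x$ with $\rho(x) \in B'$ and
$m_0(\im x) > 2\mu$. Fix a leaf, let $y_0$ be the value of $\im$ on it, and let $Y$ be its
compact part above $B'$. The set
\[
O := \rho^{-1}(B) \cap \im^{-1} \bigl( \tfrac{1}{2} y_0 + C \bigr)
\]
is an open neighbourhood of $Y$ in $D$. Write $x = g x_1$, with $g \in N(\BR)^0$ and
$x_1 \in Y$. On $gO$, the imaginary part lies in $\frac{1}{2} \im x + C$. Hence
$gO \subset \Omega(B,\mu)$. The holomorphic functions $f \circ g$ are thus uniformly bounded on
$O$, and Cauchy's estimates bound $(\tilde v f)(x) = \tilde v (f \circ g)(x_1)$.

So there is $\mu_1$ such that $\tilde v f$ is bounded where $\rho \in B'$ and
$m \circ \im \ge \mu_1$. The Fourier coefficients of $\tilde v f$ are the $\tilde v f_T$, and
they satisfy the same bound there. They vanish for $T \notin \CT$ (Lemma~\ref{4B}), and they
transform under $U(\BC)$ like the $f_T$. Let $\rho(x) \in B'$, $y := \im x$ and
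$m(y) \ge \mu_1 + 1$. Put $y' := (1 - \mu_1/m(y)) \, y$. Then $m(y - y') = \mu_1$ and
$m(y') = m(y) - \mu_1 \ge 1$. Therefore,
\[
|(\tilde v f)(x)| \le \sum_{T \in \CT} |(\tilde v f_T)(x - iy')| \, e^{-2\pi T(y')}
\le c \sum_{T \in \CT} e^{-2\pi T(y')} \; .
\]
Now apply Lemma~\ref{6B}~(b) to $y'$, with $\lambda = 1$.
\end{proof}

\begin{Prop} \label{6D}
We have $\| \mathbf f(x) \| \ge c^{-1} e^{-2\pi m(\im x)}$ for $x \in D$ near $z$.
\end{Prop}

\begin{proof}
Suppose not. Then there are $x_k \in D$, with $y_k := \im x_k$ and $m_k := m(y_k)$, such that
$\rho(x_k) \to z$, $m_k \to \infty$, and
\[
f(x_k) = o(e^{-2\pi m_k}) \quad \text{for every } f \in \CI \; . \tag{$\ast\ast$}
\]
After translating the $x_k$ by elements of $\Gamma_Z$, we have $y_k/m_k \in u_1 + C$. Let
$\Sigma$ be the finite set of $T \in \CT$ with $T(u_1) \le 2$. For $T \in \CT - \Sigma$, we have
$T(y_k) \ge 2 m_k$. Pass to a subsequence along which $T(y_k) - m_k$ converges in
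$[0,+\infty]$ for every $T \in \Sigma$, and put
\[
\Pi := \{ T \in \CT \; , \; T(y_k) - m_k \text{ is bounded} \} \subset \Sigma \; .
\]
This set is not empty, since some $T \in \Sigma$ attains the minimum for infinitely many $k$. It
contains all elements of $\CT$ in its convex hull. By Lemma~\ref{6B}~(b) with $\lambda = 2$,
\[
\sum_{T \in \CT - \Pi} e^{-2\pi T(y_k)} = o(e^{-2\pi m_k}) \; .
\]
By Corollary~\ref{5E}, there is $T \in \Pi$ whose orbit under $\Gamma_Z$ contains no other
element of $\Pi$. One of the functions $\theta$ of Proposition~\ref{5C} satisfies
$|\theta(x_k)| \ge c^{-1} e^{-2\pi m_k}$ for infinitely many $k$. Form the Poincar\'e series
\[
f(x) := \sum_{\gamma \in \Gamma^T \backslash \Gamma_Z} \theta(\gamma x) \; .
\]
Its terms are indexed by the forms $T' = T \circ \mathrm{Ad}(\gamma)$ in the orbit of $T$, and
are bounded by $c \, e^{-2\pi T'(\im x)}$. So the series converges locally uniformly. Its sum is
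invariant under $\Gamma_Z = \Gamma_z$, and is $O(e^{-2\pi m(\im x)})$ near $z$. As
$\Gamma \backslash D^*$ is normal, $f$ extends holomorphically to a neighbourhood of $s$, and
the extension vanishes on $S$. Thus $f \in \CI$. But
\[
f(x_k) = \theta(x_k) + o(e^{-2\pi m_k})
\]
by the choice of $T$. This contradicts $(\ast\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{6A}]
(a): assume first that $\xi$ is the class of a leaf in $D$. The function $m \circ \im$ is
constant on this leaf. Integrate the estimate of Proposition~\ref{6C} along the segment from $b$
to $b'$, and apply Proposition~\ref{6D}. Such $\xi$ are dense in $\CN$, so the inequality holds
in general by continuity.

\noindent (b): the projection $\CN \times B \to B$ is continuous, and holomorphic on the open
stratum. By normality, it is a holomorphic retraction onto $S$. Its components and the $f^i$
therefore generate the maximal ideal at $s$. They define a local embedding into
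$B \times \BC^r$, which identifies $S$ with $B \times \{0\}$.

Let $x = (\xi,b)$ be a point near $s$ of a stratum $S'$. The map $b' \mapsto (\xi,b')$ is real
analytic, with values in $S'$. Hence for any tangent vector $v$ of $B$, the space $T_x S'$
contains $(v,w)$, where $w$ is the derivative of $\mathbf f(\xi, \cdot)$ at $b$ in the direction
$v$. By~(a),
\[
\dist \bigl( (v,0), T_x S' \bigr) \le \|w\| \le c \, \|v\| \, \| \mathbf f(x) \|
\le c \, \|v\| \, \|x - x_0\|
\]
for all $x_0 \in S$. This is condition $(w)$. As Definition~\ref{5A} is invariant under
conjugation, the argument applies to every connected component of $M^*$.
\end{proof}

\begin{Cor} \label{6E}
Let $K$ be principal at some prime; for example, let $K$ be a principal congruence subgroup of
level $n \nmid \lcm(2,\epsilon)$. Then $p^K : M^{BS} \to M^*$ is a proper $C^\infty$ map between
Whitney stratified spaces, which maps each stratum submersively onto a stratum.
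\end{Cor}

\begin{proof}
As $K$ is neat, $M^{BS}$ is a compact manifold with corners \cite[\S 9]{BS}, stratified by its
faces. Apply Theorems~\ref{4C}, \ref{6A} and \ref{2B}.
\end{proof}

\begin{Rem} \label{6F}
For $\GSp_{2g}$ we have $\epsilon = 1$, so Corollary~\ref{6E} holds for all $n \ge 3$. It is false
for $g = 3$ and $n \le 2$. Indeed, the stabilizer of a general point of
$\FH_1 \times \FH_2 \subset \FH_3$ then acts through an involution with exactly two eigenvalues
$-1$, so the open stratum is not smooth. Moreover, by Theorem~\ref{3A}, the map $p^K$ is not a
fibration over the strata of dimension three, because of the products of elliptic curves.
\end{Rem}

\section{Neat levels without regularity}
\label{7}

One might expect Corollary~\ref{6E} to hold at every neat level, like \cite[Thm.~7.24]{W}, or at
least at all sufficiently small levels. In this last section, we show that both expectations
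are wrong.

\begin{Thm} \label{7A}
Let $(G,\FX)$ be the Siegel data for $G = \GSp_6$. Every open compact subgroup of $G(\BA_f)$
contains a neat open subgroup $K$, such that the multiplicity of $M^*$ is not constant along
some connected stratum $S$. The pair formed by the open stratum and $S$ does not satisfy
Whitney's conditions.
\end{Thm}

\begin{proof}
By a theorem of Hironaka \cite[Cor.~6.2]{H}, Whitney's conditions imply that the multiplicity is
locally constant along the smaller stratum. So it suffices to prove the first claim.

Let $Q$ be the stabilizer of a line. Then $F \cong \FH_2$, the group $W$ is a Heisenberg group of
dimension five, and $N/W$ is a split torus. Choose $a_1, a_1', a_2, a_2' \in W(\BQ)$ such that
\[
[a_1,a_1'] = u \ne 1 \; , \qquad [a_2,a_2'] = u^3 \; ,
\]
and such that the other pairs commute. They generate an arithmetic subgroup $\Lambda$, with
$\Lambda \cap U = \langle u \rangle$, whose commutator form is of type $(1,3)$. These properties
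persist when the four generators are raised to a common power. The given open compact subgroup
contains a principal congruence subgroup $K(n)$ with $n \ge 3$, and we may thus assume
$\Lambda \subset K(n)$. Choose a multiple $n'$ of $n$ with $K(n') \cap W(\BQ) \subset \Lambda$, and
put
\[
K := \Lambda \cdot K(n') \subset K(n) \; , \qquad \Gamma := G(\BQ) \cap G_+ \cap K \; .
\]
Then $K$ is neat, and $\Gamma_Z = \Gamma \cap W = \Lambda$.

Apply Proposition~\ref{1A}~(c) to the positive generator $T$ of $X$. We get a family of Abelian
surfaces $A_z$, $z \in F$, with a line bundle $\CL$ of type $(1,3)$. Every polarized surface of
this type occurs, since $F$ parameterizes all complex structures on $(W/U)(\BR)$ polarized by the
commutator form. The restriction $\CL_z$ has base points if $(A_z,\CL_z)$ is a polarized product
of elliptic curves, and has none otherwise \cite[Lemmas~10.1.1, 10.1.2]{BL}. We claim that the
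multiplicity of $M^*$ at the image $s$ of $z$ is at least $6$, with equality if and only if
$\CL_z$ has no base points.

Let $Y$ be the total space of $\CL^{-1}$. The quotient $\Lambda \backslash \widetilde D$ is the
complement of the zero section, and the $\Lambda \backslash \Omega(B,\mu)$ are punctured disc
bundles. By normality of $M^*$ and Riemann's extension theorem, the local ring at $s$ is the ring
of germs of holomorphic functions on $Y$ along $A_z$. It has dimension six. Its maximal ideal
$\Fm$ consists of the germs vanishing on $A_z$. Denote by $d$ the distance to $A_z$ in $Y$.

Choose coordinates $b_1,b_2,b_3$ on $F$ centered at $z$, and sections
$\theta_1,\theta_2,\theta_3$ of $\CL^2$ near $A_z$ without common zero. View them as functions
on $Y$, and let
\[
\Fa := (b_1^2,b_2^2,b_3^2,\theta_1,\theta_2,\theta_3) \; .
\]
The maximum of the absolute values of these six generators is comparable to $d^2$. They thus
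define a finite map to $\BC^6$, whose degree is the multiplicity of $\Fa$. As the
self-intersection of $\CL_z$ is $6$, the $\theta_i$ define maps of degree $4 \cdot 6$ from the
surfaces to the projective plane. They are quadratic on the lines of $Y$. Hence
\[
\mult(\Fa) = 2^3 \cdot 2 \cdot (4 \cdot 6) = 2^6 \cdot 6 \; .
\]
Recall that a germ is integral over an ideal if and only if it is bounded by a constant times the
maximum of the generators \cite{LT}. The elements of $\Fm$ are $O(d)$. So $\Fm^2$ lies in the
integral closure of $\Fa$, and
\[
2^6 \mult(\Fm) = \mult(\Fm^2) \ge \mult(\Fa) = 2^6 \cdot 6 \; .
\]
By Rees's theorem \cite{R}, equality holds if and only if $\Fm^2$ and $\Fa$ have the same integral
closure, that is, if and only if the maximum of the generators of $\Fm$ is comparable to $d$. If
$\CL_z$ has no base points, this is achieved by the $b_i$ and the sections of $\CL$. If $\CL_z$
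has a base point, then all elements of $\Fm$ vanish to order at least two on the line of $Y$
above it, and the condition fails. This proves the claim.
\end{proof}

\begin{Rem}
Theorems~\ref{6A} and \ref{7A} do not classify the neat levels at which the canonical
stratification is a Whitney stratification. In particular, for $\epsilon > 2$, we do not treat
the finitely many principal levels $n \ge 3$ dividing $\lcm(2,\epsilon)$.
\end{Rem}

\end{document}
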